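# Smooth structures as monomial tangles

Claude

*Autonomous unpublished manuscript*

## Introduction

A smooth structure cannot be read off from the topology of a manifold, or from a triangulation of it. We show that it can be read off from the topology of a suitable map to euclidean space. The maps in question are locally products of a fold and of power maps $w\mapsto w^m$. Every such map induces a canonical smooth structure on its source, and every smooth structure arises in this way. Once the cobordism class of the ramification locus is fixed, the map is unique up to stable concordance. Realizing these maps as projections of tangles, we obtain a faithful combinatorial representation of smooth structures, of the kind sought in the framed combinatorial topology of Dorn and Douglas.

Section I.1 describes the problem and Section I.2 states the results. Section I.3 outlines the proofs, and Section I.4 records what remains open.

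### I.1. Combinatorializability of smooth phenomena

Let $\pi_i:\mathbb R^n\to\mathbb R^i$ be the projection to the first $i$ coordinates. A homeomorphism of $\mathbb R^n$ is 'framed' if it descends along every $\pi_i$. A stratification is 'flat framed' if it is refined by a mesh, that is, by a tower of constructible bundles of stratified intervals. Dorn and Douglas classify flat framed stratifications, up to framed homeomorphism, by finite objects called normalized stratified trusses [DD1, Ch. 5].

They conjecture that framed homeomorphic smooth submanifolds are diffeomorphic, and that flat framed embeddings are dense. The purpose of the two conjectures is a sound and complete encoding of smooth structures by trusses. In [DD2] the existence of such an encoding is the central hypothesis. It is established there in dimensions at most 4, where smooth and piecewise linear topology agree.

Earlier approaches to this problem add linear data to a triangulation, either literally, as with Whitehead's transverse fields [Wh], or through a discrete substitute, as with MacPherson's oriented matroids [Ma]. The truss of a tangle has no such labels. It records only the topology of a tower of projections, so the tangent bundle must be recovered from their singularities.

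Two kinds of singularity have long been used to present manifolds. Folds suffice for stably parallelizable manifolds, by Eliashberg [El]. Branched covers present all closed oriented piecewise linear manifolds, by Alexander [Al], but the branch set cannot always be a submanifold [BE]. Brand studied classifying spaces and characteristic classes in the submanifold case [Br]. We use both kinds of singularity and allow them to cross.

### I.2. Overview

Throughout, $M$ is a closed topological manifold of dimension $k\ge5$, and $\mathcal S(M)$ is its set of isotopy classes of smooth structures.

**Definition 1** (Monomial maps). A map between manifolds of equal dimension is 'monomial' if, near each point of its source, there are topological charts in which it reads
$$\mu(y,w_1,\dots,w_a,s)=(y,w_1^{m_1},\dots,w_a^{m_a},s^2).$$
Here $y\in\mathbb R^d$, $w_j\in\mathbb C$, the 'weights' $m_j$ are at least 2, and the real coordinate $s$ may be absent. A map of smooth manifolds is 'smoothly monomial' if the charts can be chosen smooth.

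**Theorem 2** (Canonical smoothing). *A monomial map $f:M\to\mathbb R^k$ determines a class $\sigma(f)\in\mathcal S(M)$. This class is natural under homeomorphisms of the source and unchanged by homeomorphisms of the target. If $f$ is smoothly monomial for some smooth structure, then $\sigma(f)$ is the class of that structure.*

The ramification locus of weight $m$ is immersed in codimension 2. The cobordism classes of these loci form an element
$$r(f)\in R(M):=\bigoplus_{m\ge2}\{M_+,MO(2)\},$$
where braces denote stable homotopy classes. The derivatives of the power maps define a homomorphism $\delta:R(M)\to KO(M)$; see Terminology 3.2. For $\sigma\in\mathcal S(M)$, put
$$t(\sigma)=[T_\sigma M]-[\det T_\sigma M]-(k-1)\in KO(M).$$

Two monomial maps are 'concordant' if they are the ends of a monomial map on $M\times\mathbb R$. They are 'stably concordant' if this holds after taking the product with a euclidean ball. Neither notion refers to a smooth structure.

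**Theorem 3** (Classification of monomial maps). *The invariants $\sigma$ and $r$ give a bijection*
$$\frac{\{\text{monomial maps }M\to\mathbb R^k\}}{\text{stable concordance}}\ \xrightarrow{\ \cong\ }\ \{(\sigma,r)\in\mathcal S(M)\times R(M)\ :\ t(\sigma)+\delta(r)=0\}.$$
*Every $\sigma\in\mathcal S(M)$ occurs on the right, with a class $r$ involving only prime weights at most $k/2+1$. Every stable concordance class contains maps that are smoothly monomial for some smooth structure, and any two of these are concordant.*

In particular, $M$ is smoothable exactly when it has a monomial map to $\mathbb R^k$. Homotopy spheres are stably parallelizable, so the Kervaire–Milnor group $\Theta_k$ is the set of stable concordance classes of monomial maps $S^k\to\mathbb R^k$ with $r=0$.

**Definition 4** (Monomial tangles). An embedding $M\subset\mathbb R^n$ is a 'monomial tangle' if it defines a flat framed stratification and $\pi_k|_M$ is monomial. It is a 'smooth monomial tangle' if moreover $M$ is a smooth submanifold and $\pi_k|_M$ is smoothly monomial.

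Being a monomial tangle is invariant under framed homeomorphism, so it is a property of the normalized truss.

**Theorem 5** (Combinatorialization of smooth structures). *Let $k\ge5$ and $n\ge2k+1$.*

1. *Soundness. A monomial tangle has a canonical smooth structure, up to isotopy, which framed homeomorphisms preserve. Its truss therefore determines a smooth manifold. Framed homeomorphic smooth monomial tangles are diffeomorphic.*
2. *Completeness. For every smooth structure $\sigma$ on $M$, every continuous map $M\to\mathbb R^n$ is uniformly approximated by smooth embeddings that are smooth monomial tangles. Any $r$ with $t(\sigma)+\delta(r)=0$ may be prescribed. The same invariants are realized by a monomial tangle that is refined by a manifold diagram, and so is a tame tangle in the sense of [DD1].*
3. *Faithfulness. Two monomial tangles on $M$ with the same class $r$ have the same smooth structure if and only if their projections to $\mathbb R^k$ are stably concordant. For smooth monomial tangles no stabilization is needed.*

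### I.3. Outline

Section 1 collects local facts about monomial maps.

Section 2 proves Theorem 2. Its core is an extension theorem for germs of homeomorphisms that preserve a normal crossing configuration. For a single branch this is essentially the theorem of Kirby and Siebenmann on normal bundles in codimension 2 [KS2], and we follow their use of the torus trick. The wrapping device goes back to Edwards [EK]. Covers branched along an embedded submanifold are smoothed after stabilization in [GKS]. The difficulty here is the crossings, which we handle by applying the rigidity of tori to every stratum of the link.

Section 3 proves Theorem 3. It uses the transfer splitting of Segal and Becker [Se3, Be], Adams operations, immersion theory, and Poénaru's folding argument [Po].

Section 4 makes monomial maps definable in an o-minimal structure, constructs their meshes, and proves Theorem 5.

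### I.4. Outlook

Theorem 5 supplies the representation that the conjectures of [DD1] were meant to produce. It does not prove those conjectures as stated. We make no claim about arbitrary or $C^\infty$-generic embeddings, and our density statement is in the $C^0$ topology. Nor do we claim that monomiality of a truss is decidable. Two further questions remain: whether stabilization can be dropped from Theorem 3, and whether a change of $r$ that preserves $\sigma$ can be expressed by explicit moves.

## 1. Monomial maps

This section fixes the local language. We first describe an induction over strata that is used throughout. We then equip smoothly monomial maps with compatible tubular neighborhoods. Manifolds have no boundary unless we say otherwise.

### 1.1. Strata, concordances, and moves

Write $V=\mathbb C^a\times\mathbb R^c$ with $c\in\{0,1\}$, so that $\mu$ is a proper self-map of $\mathbb R^d\times V$. Source coordinates are $(y,w,s)$ and target coordinates are $(y,z,x)$. Conditions on $s$ or $x$ are void when $c=0$.

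**Terminology 1.1** (Walls, cores, and strata). The 'walls' of a chart are the sets $\{w_j=0\}$ and $\{s=0\}$. Its 'core' $X$ is the set $\{w=0,\ s=0\}$, which we identify with its image under $\mu$.

The union of the walls is the set where the map is not locally injective. Its local complement at a core point is homotopy equivalent to $2^c$ copies of $T^a$. Thus $(a,c)$ is intrinsic to the point. The loci of constant $(a,c)$ are manifolds, which we call the 'strata'.

**Observation 1.2** (Induction over strata). Suppose a locally defined structure is given near a closed set $C$, and we want to extend it near a compact set $K$. It suffices to treat the case where $K$ is a compact subset $A$ of the core of a chart. Indeed, suppose the parts of $K$ in strata of dimension less than $d$ have been treated, and enlarge $C$ to a closed neighborhood of them. What remains of $K$ in the $d$-dimensional strata is covered by finitely many such sets $A$.

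**Definition 1.3** (Concordance). Monomial maps $f_0,f_1:W\to\mathbb R^N$ are **concordant** if there is a monomial map $W\times\mathbb R\to\mathbb R^{N+1}$ that equals $f_0\times\mathrm{id}$ below some level and $f_1\times\mathrm{id}$ above some level. They are **stably concordant** if their products with the inclusion of some open ball $B\subset\mathbb R^q$ are concordant.

Composing a map with an isotopy of its source or target gives a concordance. We shrink the ball $B$ whenever convenient.

**Construction 1.4** (Corrections and moves). A 'correction' of a monomial map $f:W\to\mathbb R^N$ assigns to each $p\in W$ the germ $\Gamma_p$ at $f(p)$ of a local homeomorphism of $\mathbb R^N$. Nearby points must receive germs of one local homeomorphism. The corrected map $p\mapsto\Gamma_p(f(p))$ is monomial and has the same strata.

Take a chart $\phi$ with $f\phi=\gamma_0\mu$. The map $\mu$ is proper and is injective over the core. Hence there are a neighborhood $U$ of the core and a local homeomorphism $\gamma:U\to\mathbb R^N$ that represents $\Gamma_p\gamma_0$ for all $p\in\phi(\mu^{-1}U)$.

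A 'move' replaces $\gamma$ by $\gamma\kappa_1$, where $\kappa_t$ is a compactly supported isotopy of $U$ starting at the identity. A move changes the correction only on a compact set, and it changes the corrected map by a concordance.

### 1.2. Tube atlases

**Lemma 1.5** (Changes of smooth monomial chart). *Let $(y,w,s)$ and $(y',w',s')$ be smooth monomial source charts for one map, centered at the same point. After permuting and conjugating the $w'_j$, we have*
$$w'_j=u_jw_j,\qquad s'=u_0s,$$
*where $y'$ and the nonvanishing functions $u_j$ are smooth functions of $\mu(y,w,s)$. Conversely, every chart of this form is monomial.*

*Proof.* Work first at a point that lies on the wall $w_j=0$ only. Absorb the other coordinates into $y$ and drop the index $j$. Comparing lowest order terms in $z'\circ\mu=(w')^m$ gives
$$\alpha w^m+\beta\bar w^m=(\alpha'w+\beta'\bar w)^m.$$
Hence $\alpha'\beta'=0$, and after conjugation $\beta'=\beta=0$.

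By formal Weierstrass preparation, $z'$ is a unit times $z-\psi(\bar z,y)$, and $w'$ is a unit times $w-\varphi(\bar w,y)$. Uniqueness of Weierstrass polynomials gives
$$w^m-\psi(\bar w^m,y)=(w-\varphi)^m.$$
The coefficient of $w^{m-1}$ forces $\varphi=0$, and so $\psi=0$.

By continuity, all derivatives $\partial_{\bar z_j}^iz'_j$ vanish on $\{z_j=0,\ x\ge0\}$. By Borel's lemma, on $\{x\ge0\}$ the function $z_j'$ is a smooth multiple of $z_j$ plus a function flat along $z_j=0$. Flat functions are divisible by $z_j$, so $z'_j/z_j$ is a smooth unit there. The same holds for $x'/x$. Taking roots gives the $u_j$.

For the converse, use $(y',u_j^{m_j}z_j,u_0^2x)$ as target chart. ∎

**Definition 1.6** (Divisors and tube atlases). A **divisor** in a smooth manifold $W$ is a proper self-transverse immersion $Z\to W$. It consists of an embedded hypersurface, called the fold locus, and of components of codimension 2 that carry weights $m\ge2$.

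A **tube atlas** is an atlas of charts $(y,w,s)$ whose walls are the branches of $Z$, subject to the following condition. At each point of an overlap, absorb into $y$ those $w_j$ and $s$ that do not vanish there. Then, up to renumbering, the transition near that point is
$$y'=y'(y),\qquad w'_j=O_j(y)\,w_j,\qquad s'=\pm s,\qquad O_j(y)\in O(2).$$
A map is **adapted** to the atlas if in these charts it is locally $\gamma\circ\mu$, with $\gamma$ a local diffeomorphism.

The walls of a smoothly monomial map form a divisor.

**Lemma 1.7** (Extension of tube atlases). *Let $C\subset W$ be closed and $K\subset W$ compact. A tube atlas given near $C$ extends to one near $C\cup K$. If the divisor is that of a smoothly monomial map $f$ which is adapted near $C$, then $f$ can be kept adapted.*

*Proof.* By Observation 1.2, we may work near a compact subset $A$ of the core $X$ of a chart $(y,w,s)$. In the second case we take this chart to be monomial for $f$.

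Near $C\cap X$ the given atlas determines a retraction $y'$ onto $X$. It also determines functions $w'_j$ up to $O(2)$-valued functions of $y'$, and a function $s'$ up to sign. Normalize these by requiring $\partial w'_j/\partial w_j$ and $\partial s'/\partial s$, as real linear maps, to be symmetric and positive definite along $X$.

Let $\beta(y)$ be a cutoff function equal to 1 near $C\cap X$, and form
$$\beta\cdot(y',w',s')+(1-\beta)\cdot(y,w,s).$$
This map fixes $X$, has invertible derivative along $X$, and has the correct walls. It is therefore a chart near $X$, and it belongs to the given atlas near $C\cap X$. Adjoin its germ along $A$. In the second case it is monomial by Lemma 1.5. ∎

## 2. Smoothability of monomial maps

The main result of this section is the following relative smoothing theorem.

**Theorem 2.1** (Smoothing monomial maps). *Let $f:W\to\mathbb R^N$ be monomial, with all strata of dimension at least 6. Let $C\subset W$ be closed and $K\subset W$ compact. Suppose a neighborhood of $C$ has a smooth structure and a tube atlas to which $f$ is adapted. Then, after finitely many moves supported away from $C$, both extend to a neighborhood of $C\cup K$, and the corrected map is adapted there.*

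Section 2.1 proves the key extension lemma. Section 2.2 deduces Theorem 2.1 and then Theorem 2.

We use three classical results. Recall that two smooth structures on $W$ are concordant if they are the ends of a smooth structure on $W\times[0,1]$.

- **(P1)** In dimensions at least 5, concordant smooth structures are isotopic, and $\mathcal S(W)\to\mathcal S(W\times\mathbb R^q)$ is bijective [KS1, Essay I, §§4–5].
- **(P2)** Let $\dim X\ge6$. Let $\Sigma$ be a smooth structure near $X$ in $X\times\mathbb R^q$ that is a product near a closed set $C\subset X$, and let $A\subset X$ be compact. Then $\kappa_1^*\Sigma$ is a product near $A\cup C$, for an isotopy $\kappa_t$ of the identity with compact support in any prescribed neighborhood of $A\setminus C$ [KS1, Essay I, §§4–5].
- **(T)** If $n+m\ge6$, a homotopy equivalence from $T^n\times D^m$ to a compact topological manifold that is a homeomorphism of boundaries is homotopic rel boundary to a homeomorphism [KS1, Essay V], [Wa, §15].

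### 2.1. Extension of marked germs

Stratify the target space $V$ as follows. For $J\subset\{1,\dots,a\}$, let $V_J\subset\mathbb C^a$ be the set where $z_j\ne0$ exactly for $j\in J$. If $c=0$, the strata are the $V_J$. If $c=1$, they are the sets $V_J\times0$ and $V_J\times(0,\infty)$, together with $\{x<0\}$.

Every stratum $S$ is the product of a torus and a euclidean space. A neighborhood of $S$ is stratified as $S\times V'$, for another model $V'$.

**Definition 2.2** (Marked germs). A **marked map** is a homeomorphism $g$ between open subsets of $X\times V$ that preserves each $X\times S$, together with continuous functions $\ell_j$ on $\{z_j\neq0,\ x\ge0\}$ such that
$$z_j\circ g=e^{\ell_j}z_j.$$
The germs along $X\times0$ of marked maps that fix $X\times0$ pointwise form a sheaf of groups $\mathcal G_V$ on $X$. Its unit is the identity map with all $\ell_j=0$.

**Lemma 2.3** (Filling in a stratum). *Let $E=T^n\times\mathbb R^m$ with $m\ge1$ and $n+m\ge6$, and let $E_R=T^n\times\{|q|\ge R\}$. Let $g$ embed a neighborhood of $E_R$ in $E$, taking $E_R$ to a closed set with relatively compact complement. Suppose that $g$ translates the torus coordinate by a continuous function $\ell:E_R\to\mathbb R^n$. Then $g|_{E_R}$ and $\ell$ extend to a homeomorphism of $E$ and a function with the same relation.*

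*Proof.* The complement $E'$ of the interior of $g(E_R)$ is a compact manifold, and $E$ is obtained from it by attaching an open collar. So $E$ deformation retracts onto $E'$.

Extend $\ell$ and the $\mathbb R^m$-component of $g$ continuously over $T^n\times\{|q|\le R\}$, and retract the resulting map into $E'$. This gives a homotopy equivalence $T^n\times D^m\to E'$ that is a homeomorphism of boundaries. Apply (T), and carry $\ell$ along by homotopy lifting. ∎

**Key Lemma 2.4** (Extension of marked germs). *Let $X$ be a smooth manifold of dimension at least 6, and let $A\subset X$ be compact. Every section $g$ of $\mathcal G_V$ near $A$ agrees near $A$ with a compactly supported section over $X$.*

*Proof.* We induct on $\dim V$. The case $V=0$ is trivial.

*Step 1: reduction to a handle.* Enlarge $A$ to a finite subcomplex of a triangulation, and treat its simplices in order of dimension. Dividing by the section already constructed, we may assume that $g$ is trivial near all earlier simplices.

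Choose a thin neighborhood $\mathbb R^i\times\mathbb R^b$ of the next open simplex $\mathbb R^i\times0$, disjoint from the earlier ones. We can arrange that $g$ is defined over all of it, and is trivial where the first coordinate $p$ has $|p|\ge1$. It suffices to find a compactly supported section over this neighborhood that agrees with $g$ near $\mathbb R^i\times0$.

*Step 2: wrapping.* Let $t$ be one coordinate of $\mathbb R^b$, and let $T$ be translation by 4 in $t$. Let $\tau$ be a homeomorphism of the $t$-axis with $\tau^{-1}(t)=t-4$ for $t\le1$ and $\tau^{-1}(t)=t$ for $t\ge3$. The section
$$g\cdot(\tau g^{-1}\tau^{-1})\cdot(TgT^{-1})$$equals $g$ for $t<1$ and equals $TgT^{-1}$ for $t>3$. Its restriction to $-1<t<5$ therefore descends to $\mathbb R/4\mathbb Z$.

Repeating this for each coordinate, we obtain a section $\hat g$ over $\hat X=\mathbb R^i\times T^b$. It agrees with $g$ near $\mathbb R^i\times0$ and is trivial for $|p|\ge1$.

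*Step 3: extension over the strata of $V$.* We construct a compactly supported marked homeomorphism $H$ of $\hat X\times V$ with germ $\hat g$. In this step, markings also include real lifts of the displacement in $T^b$. For $\hat g$ we take the lifts that vanish on $\hat X$.

List the strata $S_0=0,S_1,\dots$ in order of dimension, and put
$$Y_h=\hat X\times(S_0\cup\dots\cup S_h)\ \cup\ \{\infty\}.$$
These are compact subsets of the one-point compactification of $\hat X\times V$. Near $Y_0$, define $H$ by $\hat g$ and by the identity near $\infty$.

Suppose that $H$ is a marked homeomorphism between neighborhoods of $Y_{h-1}$. The set $E=\hat X\times S_h$ has the form $T^n\times\mathbb R^m$. These neighborhoods omit only compact subsets of $E$, and the markings lift the displacement of $H$ in $T^n$. So Lemma 2.3 gives a homeomorphism $\varphi$ of $E$, with lifts, that agrees with $H$ on some $E_R$.

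A neighborhood of $E$ is stratified as $E\times V'$ with $\dim V'<\dim V$. Over the interior of $E_R$, the map $(\varphi\times\mathrm{id})^{-1}H$ is a section of $\mathcal G_{V'}$. Apply the inductive hypothesis to its germ along the compact set $\partial E_{R+1}$, and use the resulting section on $E\setminus E_{R+1}$. This gives a section $g'$ over $E$ that agrees with the given one near $E_{R+1}$.

Define $H$ near $E$ to be $(\varphi\times\mathrm{id})g'$. The markings of the coordinates of $V'$ come from $g'$. The other markings are prescribed on $E$ by $\varphi$, and extend uniquely to a neighborhood of $E$. The new map agrees with the old one near $E_{R+1}$, so the two glue to a local homeomorphism near $Y_h$. It is bijective on the compact set $Y_h$, hence a homeomorphism between neighborhoods of it. After the last stratum, $H$ is defined everywhere.

*Step 4: unwrapping.* The markings lift $H$ to a $(4\mathbb Z)^b$-equivariant homeomorphism $\tilde H$ of $\mathbb R^{i+b}\times V$. It fixes $\mathbb R^{i+b}$, moves points a bounded distance, and is supported within a bounded distance of $0\times\mathbb R^b\times0$.

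Conjugate $\tilde H$ by a radial homeomorphism of $\mathbb R^{i+b}\times V$ onto a large open ball, chosen to be the identity on the ball of radius 2. The strata are cones, so the conjugate is a marked map. By boundedness it extends by the identity. The closure of its support meets the boundary sphere only in points of $0\times\mathbb R^b\times0$, where no $\ell_j$ is defined. So the markings extend continuously by zero. The germ of this homeomorphism is the section required in Step 1. ∎

### 2.2. The canonical smooth structure

*Proof of Theorem 2.1.* By Observation 1.2, we may suppose that $K=A$ lies in the core $X$ of a chart $\phi$. The current corrected map is $\gamma\mu$, as in Construction 1.4. Let $\Sigma$ be the smooth structure near $X$ in the target space $X\times V$ that is pulled back by $\gamma$. Let $O\subset X$ be an open set containing $C\cap X$ along which the tube atlas is defined.

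*The tubes give a marked germ.* The tube charts descend to $\Sigma$-smooth data on the half-space $\{x\ge0\}$ near $O$. These are a retraction $y'$ onto the smooth manifold $O$, a function $x'=(s')^2$, and functions $z'_j=(w'_j)^{m_j}$. Each $z'_j$ is defined locally, as the fiber coordinate of an $O(2)$-bundle over $O$.

The function $z_j/|z_j|$ has degree $\pm1$ on a small $z'_j$-circle, since meridians in either chart generate the local first homology of the complement of the wall. It therefore gives a fiber homotopy trivialization of the associated circle bundle. The inclusion of $O(2)$ into the self-equivalences of the circle is a homotopy equivalence. So we can choose $z'_j$ smoothly over all of $O$, in such a way that $z'_j/z_j$ has a continuous logarithm.

Extend $(y',z',x')$ smoothly across $x=0$. Its inverse $\psi$ is a section of $\mathcal G_V$ over $O$, and $\psi^*\Sigma$ is a product.

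*The move.* Apply Key Lemma 2.4, and shrink $X$ to a relatively compact neighborhood of $A$. We obtain a section $G$ over $X$ that equals $\psi$ near $C\cap X$. Thus $G^*\Sigma$ is a product near $C\cap X$.

Apply (P2) to $G^*\Sigma$ and conjugate the resulting isotopy by $G$. We choose the support so that the conjugate misses the closed set $\mu(\phi^{-1}C)$. This gives a move away from $C$. After it, $\gamma G$ is a local diffeomorphism near $A$ for a product smooth structure on $X\times V$, which is the previous product structure near $C\cap X$.

*The new chart.* The markings lift $G$ through $\mu$. The lift $\tilde G$ multiplies $w_j$ by $\exp(\ell_j\circ\mu/m_j)$ and preserves the sign of $s$. It extends continuously over the walls, because $|w_j\circ\tilde G|^{m_j}=|z_j\circ G\circ\mu|$. The inverse of $G$ lifts in the same way, so $\tilde G$ is a homeomorphism.

In the chart $\phi\tilde G$ the corrected map is $(\gamma G)\mu$. Near $C\cap X$ this chart differs from the old tube charts only by roots of unity and a sign. Adjoining its germ along $A$ therefore extends both the smooth structure and the tube atlas. ∎

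**Construction 2.5** (The invariants). Let $f:M\to\mathbb R^k$ be monomial. Apply Theorem 2.1 to $f\times\mathrm{id}_{\mathbb R^6}$, with $C=\emptyset$ and $K=M\times0$. For a small ball $B$, we obtain a smooth structure on $M\times B$ and a smoothly monomial map $g$ concordant to $f\times\mathrm{id}_B$.

By (P1), the smooth structure defines $\sigma(f)\in\mathcal S(M)$. The Pontryagin–Thom classes of the codimension 2 parts of the divisor of $g$, restricted to $M\times0$, define $r(f)\in R(M)$.

**Proposition 2.6** (Invariance). *The classes $\sigma(f)$ and $r(f)$ depend only on the stable concordance class of $f$. They may be computed from any smoothly monomial map on some $M\times B$ that is concordant to $f\times\mathrm{id}_B$.*

*Proof.* Let $g_0$ and $g_1$ be two such maps. After stabilizing, they are joined by a concordance whose strata have dimension at least 6. Lemma 1.7 provides adapted tube atlases for $g_0$ and $g_1$ near $M\times0$. Apply Theorem 2.1 to the concordance, relative to its two ends. After shrinking $B$, we obtain a concordance between the two smooth structures on $M\times B$, and in it a cobordism between the two divisors. ∎

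*Proof of Theorem 2.* The last assertion is Proposition 2.6 with $B$ a point. Naturality in the source is immediate. A linear automorphism of $\mathbb R^k$ changes neither $\sigma$ nor $r$. By Kirby's stable homeomorphism theorem [Ki], every homeomorphism of $\mathbb R^k$ is isotopic to a linear one, and an isotopy gives a concordance. ∎

## 3. Classification of monomial maps

We now determine which invariants occur and show that they are complete. Section 3.1 computes the effect of a divisor on the tangent bundle. Section 3.2 integrates trivializations of the modified bundle to monomial maps. Section 3.3 proves Theorem 3.

### 3.1. The ramified tangent bundle

**Construction 3.1** (Ramified tangent bundle). Let $Z$ be a divisor in $W$ with a tube atlas. The maps $\mu$ of two tube charts differ locally by a diffeomorphism of the target, whose derivative along the image of $\mu$ is uniquely determined. These derivatives are the transition functions of a vector bundle $T^ZW$. For the empty divisor it is $TW$.

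An adapted map $f$ to euclidean space gives a trivialization $Df$ of $T^ZW$. Lemma 1.7, applied to $W\times\mathbb R$, shows that the class of $T^ZW$ does not depend on the atlas. This also holds relative to a closed set near which the atlas is fixed.

If $Z\cup Z'$ is a divisor, a tube atlas for it is also one for $Z$. Differentiating the power maps of $Z'$ gives a bundle map
$$\rho:T^ZW\to T^{Z\cup Z'}W,$$
which is invertible away from $Z'$.

**Terminology 3.2** (Ramification classes). For an $O(2)$-bundle $\nu$, let $\nu^m$ be the plane bundle that receives the fiberwise $m$th power map. The fiber derivative $\lambda:\nu\to\nu^m$ of that map is defined over the total space of $\nu$ and is invertible off the zero section. It gives a class $\Lambda_m\in\widetilde{KO}(MO(2))$. We set
$$\delta\big((r_m)_m\big)=\sum_m r_m^*\Lambda_m.$$

The stable map of an immersion $Z\to W$ is obtained by lifting it to an embedding in $W\times\mathbb R^q$ and collapsing onto a tube. For compact $W$, possibly with boundary, this identifies the cobordism classes of codimension 2 immersions with $\{W_+,MO(2)\}$. Compact immersions in $M\times\mathbb R$ are likewise classified by stable maps from the one-point compactification $(M\times\mathbb R)^+$ [We, KoS].

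**Lemma 3.3** (The class of a divisor). *Let $Z'$ have codimension 2, and let $P\subset W$ be a closed set with compact preimage in $Z'$. Then*
$$[\rho|_P]=\delta(r(Z'))\in KO_c(P),$$
*where $r(Z')$ denotes the stable maps $P^+\to MO(2)$ of $Z'$. If instead $Z'$ is a fold locus with dual line bundle $L$, and $P$ is compact, then $[\rho|_P]=1-[L]$.*

*Proof.* We treat one weight at a time. The tube atlas extends $Z'\to W$ to a local diffeomorphism $e:Y\to W$, where $Y$ is a thin open disc bundle in the normal bundle $\nu$.

In a tube chart, $\rho$ is the direct sum of an identity and one copy of $\lambda$ for each branch of $Z'$. The inclusions of these copies do not depend on the chart. Hence, as sheaves of smooth sections,
$$\operatorname{coker}\rho\cong e_*\operatorname{coker}\lambda.$$
Two bundle maps that are injective on sections and have isomorphic cokernels are projective resolutions of the same module. They are chain homotopy equivalent, and so define the same class in $KO_c(P)$ [Se2, §3].

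For a fold locus, the canonical map $L\to L\otimes L$ is a second resolution. This proves the last assertion.

In codimension 2 we construct a second resolution as follows. Add an identity to $\lambda$ so that its source is a trivial bundle $\mathbb R^h$, and embed its target in a large trivial bundle. This presents $\lambda\oplus1$ as a map $\alpha:\mathbb R^h\to\operatorname{im}Q$, where $Q$ is a field of projection matrices on $Y$. We may assume that $\alpha$ and $Q$ equal the standard inclusion $\alpha_0$ and projection $Q_0$ outside a smaller disc bundle.

Choose $u=(u_1,\dots,u_D):Y\to\mathbb R^D$ of unit length, such that $e$ is injective on the support of each $u_i$. Distinct points of a fiber of $e$ then have orthogonal vectors $u$. So
$$\theta(\varphi)(p)=\sum_{e(y)=p}\varphi(y)\,u(y)u(y)^{T}$$
defines an algebra homomorphism $C_0(e^{-1}P)\to M_D(C_0(P))$. The same formula defines
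$$\hat Q=Q_0\otimes1+\theta(Q-Q_0),\qquad \hat\alpha=\alpha_0\otimes1+\theta(\alpha-\alpha_0)$$
over $W$. Locally, $\hat\alpha:\mathbb R^{hD}\to\operatorname{im}\hat Q$ is the sum of an identity and of the maps $\alpha(y)$ over the fiber of $e$. It therefore resolves $e_*\operatorname{coker}\lambda$, and we obtain $[\rho|_P]=\theta_*[\lambda]$.

It remains to identify $\theta_*$. Choose $j:Y\to\mathbb R^q$ such that $(e,j)$ is an embedding, and let $B\subset\mathbb R^q$ be a small ball. With the same $u$, the local diffeomorphisms
$$Y\times B\to W\times\mathbb R^q,\qquad (y,v)\mapsto(e(y),v+\tau j(y)),\qquad 0\le\tau\le1,$$
give a homotopy of algebra homomorphisms. At $\tau=0$ the induced map on K-theory is the $q$-fold suspension of $\theta_*$. At $\tau=1$ it is extension by zero from a tube, that is, pullback along the collapse map. ∎

**Lemma 3.4** (All oriented classes are ramification classes). *Let $P$ be a finite pointed complex of dimension $N\ge2$. The image of $\delta:\bigoplus_m\{P,MO(2)\}\to\widetilde{KO}(P)$ is the group $I_2$ of classes trivial on the 1-skeleton. Prime weights $m\le N/2+1$ suffice.*

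*Proof.* The image lies in $I_2$ because $MO(2)$ is simply connected.

Write $\xi\in I_2$ as $[E]-2n$, with $E$ an oriented bundle of rank $2n\ge4$. Let $\nu$ be the tautological bundle on the bundle $Gr_2(E)$ of unoriented 2-planes. Consider the stable map
$$P_+\to Gr_2(E)_+\to BO(2)_+\to MO(2),$$
consisting of the Becker–Gottlieb transfer, the classifying map of $\nu$, and the zero section. It is null on the base point, so it comes from a stable map on $P$. It pulls $\Lambda_m$ back to the transfer of $[\nu^m]-[\nu]$.

On associated bundles, this transfer is Segal's smooth induction to $SO(2n)$. The character of an induced representation at a generic element is the sum of the characters at its fixed points [Se1, Ni]. A generic element with rotation angles $\vartheta_1,\dots,\vartheta_n$ fixes exactly $n$ planes. So the transfer of $\nu^m$ has character $\sum_i2\cos m\vartheta_i$, which is that of the Adams operation $\psi^mE$. The image of $\delta$ therefore contains $(\psi^m-1)\xi$, in weight $m$.

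Let $I_d$ be the group of classes trivial on the $(d-1)$-skeleton. The operation $\psi^m$ acts on $I_d/I_{d+1}$ as it does on $\widetilde{KO}(S^d)$ [Ad]. There are two nonzero cases.

- If $d\equiv1,2\pmod 8$, then $\psi^2$ acts by zero, so $\psi^2-1$ is onto.
- If $d=4j$, then $\psi^m-1$ acts by $m^{2j}-1$. These numbers, for primes $m\le2j+1$, have no common prime factor $\ell$. For $\ell\le2j+1$, take $m=\ell$. For $\ell>2j+1$, a common factor would make $1,\dots,2j+1$ distinct roots of $x^{2j}-1$ modulo $\ell$.

Descending induction on $d$ shows that the image contains $I_2$. ∎

### 3.2. Integrating trivializations

We use Smale–Hirsch–Gromov immersion theory in the following form [EM, §7.2]. Near a polyhedron of positive codimension in an $N$-manifold, every trivialization of the tangent bundle is homotopic to the derivative of an immersion into $\mathbb R^N$. This holds relatively and in families, and the immersion may approximate a given continuous map.

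**Proposition 3.5** (Integration). *Let $Z$ be a divisor with a tube atlas in a smooth manifold $W$ of dimension $N\ge2$. Let $C$ be closed and $K$ compact. Suppose $f$ is an adapted map to $\mathbb R^N$ near $C$, and $Df$ extends to a stable trivialization of $T^ZW$. Then $f$ extends to a smoothly monomial map near $C\cup K$, whose divisor is $Z$ together with finitely many disjoint fold spheres. If $C=\emptyset$, this map may approximate any given continuous map on $K$.*

*Proof.* *Removing the stabilization.* The space $O/O(N)$ is $(N-1)$-connected. So, near $C\cup K$ and relative to $C$, the stable trivialization deforms to an unstable one outside finitely many balls that miss $Z\cup C$. The obstruction on each ball lies in the kernel of $\pi_{N-1}SO(N)\to\pi_{N-1}SO$. This kernel is generated by the clutching class $\epsilon$ of $TS^N$, which is represented by $v\mapsto R_vR_{v_0}$, where $R_v$ is the reflection in $v^\perp$.

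Adding a small round fold sphere to $Z$ reglues the bundle along that sphere by $R_v$. With a suitable sign convention, this changes the obstruction by $\epsilon$. Inside the sphere the orientation of the bundle is reversed, so each further sphere placed there changes the obstruction by $-\epsilon$. We may thus add fold spheres until $Df$ extends to a trivialization of $T^ZW$.

*Near the divisor and a skeleton.* Near the core $X$ of a tube chart, adapted maps are the composites $\gamma\mu$, with $\gamma$ an immersion of a neighborhood of $X$. For every stratum but the top one, $X$ has positive codimension. Observation 1.2 and immersion theory therefore extend $f$ near $K\cap Z$, with $Df$ in the given relative homotopy class.

Finely triangulate a compact part of the top stratum that contains the rest of $K$, and extend $f$ near its $(N-1)$-skeleton in the same way. It remains to fill finitely many balls. On each of them the derivative of $f$ extends from the boundary as a trivialization. So the restriction of $f$ to the boundary is regularly homotopic to the boundary of an embedded ball with the same orientation.

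*Filling the balls.* For immersions $g,g':S^{N-1}\to\mathbb R^N$, write $g\rightsquigarrow g'$ if they are the ends of a map on $S^{N-1}\times[0,1]$ that is singular only along fold spheres and is an orientation preserving immersion near both ends. By uniqueness of collars, this relation is transitive.

Extend $g$ to an orientation preserving immersion $G$ of $S^{N-1}\times\mathbb R$, with slices $G_t$. Every $g'$ that is $C^1$-close to $g$ satisfies $G_{-1}\rightsquigarrow g'\rightsquigarrow G_1$. A zigzag in the second coordinate, with two folds, gives $G_1\rightsquigarrow G_{-1}$. So any two immersions close to $g$ are related. By compactness, any two regularly homotopic immersions are related. This fills the balls.

For the last assertion, use approximation at each application of immersion theory, and fill each ball inside a small ball in $\mathbb R^N$. ∎

### 3.3. The classification theorem

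*Proof of Theorem 3.* By Proposition 2.6, the invariants are defined on stable concordance classes. The ramified tangent bundle of a smoothly monomial map to euclidean space is trivial, and its fold locus is dual to the determinant line. Lemma 3.3 therefore gives $t(\sigma(f))+\delta(r(f))=0$.

*Surjectivity.* Suppose that $t(\sigma)+\delta(r)=0$. In the smooth manifold $M_\sigma$, represent $r$ by weighted immersions and choose a hypersurface dual to $w_1(M)$. In general position these form a divisor $Z$, and Lemma 1.7 provides a tube atlas. By Lemma 3.3, $T^ZM$ is stably trivial. Proposition 3.5 gives a smoothly monomial map with invariants $(\sigma,r)$.

For any $\sigma$, the class $t(\sigma)$ has rank zero and is orientable. So Lemma 3.4 supplies a suitable $r$ with the stated weights.

*Injectivity.* Suppose that $f_0$ and $f_1$ have the same invariants. By Construction 2.5 and (P1), their stabilizations are concordant to maps $g_0,g_1$ that are smoothly monomial for one product structure $M_\sigma\times B$. If $f_0$ and $f_1$ are themselves smoothly monomial, we take $B$ to be a point. It suffices to construct a smooth concordance from $g_0$ to $g_1$, after shrinking $B$.

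Put $W=M_\sigma\times B\times\mathbb R$ and $P=M\times0\times\mathbb R$. Since $r(g_0)=r(g_1)$, the codimension 2 parts of the two divisors are joined by weighted immersed cobordisms in $W$.

At each end, $g_i\times\mathrm{id}$ orients the complement of its fold locus, and this orientation changes across the folds. Represent these orientations by sections of $\det TW$ that vanish transversally along the folds. Extend them to a section over $W$ transverse to zero, and take its zero set as the fold locus. After general position we have a divisor $Z$. Give it a tube atlas to which the $g_i\times\mathrm{id}$ are adapted at the ends.

The bundle $T^ZW$, with its trivializations at the ends, defines a class $\omega\in KO_c(P)$. The chosen section orients $T^ZW$ compatibly with these trivializations, so $\omega$ lies in the subgroup $I_2$ of $\widetilde{KO}(P^+)$.

By Lemma 3.4, $-\omega=\delta(r(Z''))$ for a compact weighted immersion $Z''$ in $M\times\mathbb R$. Let $Z'$ be a perturbation of $Z''\times B$ in general position with $Z$, and choose a tube atlas for $Z\cup Z'$ that is unchanged at the ends. By Construction 3.1 and Lemma 3.3, the class of $T^{Z\cup Z'}W$ in $KO_c(P)$ is $\omega-\omega=0$.

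Since $W$ deformation retracts onto $P$, the trivializations at the ends extend stably over $W$. Proposition 3.5 now gives the concordance. ∎

**Remark 3.6** (The two uses of ramification). Lemma 3.4 was applied both to $M$ and to its suspension. The first application trivializes the tangent bundle. The second erases the choice of trivialization, which is why no framing appears among the invariants.

## 4. Combinatorializability of smooth structures

It remains to realize monomial maps by flat framed stratifications. We first make them definable, then construct meshes, and finally prove Theorem 5.

'Definable' refers to the real exponential field, which is o-minimal [Wi] and contains smooth bump functions. We identify $\mathbb R^n$ with a large open cube, coordinate by coordinate.

### 4.1. Definability

Call a smoothly monomial map to $\mathbb R^k$ 'locally definable' at a point if it has a smooth monomial chart there whose target coordinates are definable. This is an open condition. By Lemma 1.5, it is equivalent to the following: in some chart, each $z_j$ and $x$ agrees on the half-space with a unit multiple of a smooth definable function.

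**Lemma 4.1** (Definable approximation). *A smoothly monomial map $f:M\to\mathbb R^k$ can be made locally definable by arbitrarily small smooth moves.*

*Proof.* We use Observation 1.2. Suppose the corrected map is locally definable near $C$, and write it as $\gamma\mu$ near a core $X\supset A$. Call a smooth function on the domain of $\gamma$ 'tame' if it is locally a definable function of $\gamma$. Tame functions admit partitions of unity and are $C^1$-dense on compact sets.

Near each point of $C\cap X$, each $z_j$ and $x$ has a unit multiple that agrees on the half-space with a tame function. Rescale so that the unit has positive real part, and patch by a tame partition of unity. This gives a new monomial target chart $(y,\zeta)$ near $A$, in which $\zeta$ is tame near $C\cap A$.

Choose a tame cutoff $\beta$ that equals 1 near the part of $A$ where $\zeta$ is not yet tame, and whose support misses the image of $C$. Choose a tame $\zeta''$ that is $C^1$-close to $\zeta$, and set
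$$\zeta'=(1-\beta)\zeta+\beta\zeta'',\qquad \kappa=(y,\zeta')^{-1}\circ(y,\zeta).$$
Then $\zeta'$ is tame on a neighborhood of $A$ that does not depend on $\zeta''$. The map $\kappa$ is a small compactly supported diffeomorphism, isotopic to the identity.

After the move from $\gamma$ to $\gamma\kappa$, the target coordinates include $\zeta\circ(\gamma\kappa)^{-1}=\zeta'\circ\gamma^{-1}$. These are locally definable near the image of $A$. ∎

**Lemma 4.2** (Definable embedding). *Let $f:M\to\mathbb R^k$ be smoothly monomial and locally definable, and let $n\ge2k+1$. Every continuous map $M\to\mathbb R^{n-k}$ is approximated by smooth maps $g$ for which $(f,g)$ is an embedding with definable image.*

*Proof.* The monomial charts with definable target coordinates have locally definable transitions, since the functions $u_j$ in Lemma 1.5 are roots of definable functions. Finitely many of these charts, cut off by definable bump functions, give a smooth embedding $\iota:M\to\mathbb R^D$ that is locally definable in each chart. By compactness, $\iota(M)$ and $f\iota^{-1}$ are definable.

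Approximate the given map by $p\iota$ with $p$ polynomial, and set $g=(p+L)\iota$ with $L$ linear. Since $f$ is finite-to-one, the set of pairs of distinct points with the same image has dimension at most $k$. The set of unit vectors in $\ker df$ has dimension at most $k-1$.

Failure of $g$ to separate one such pair, or of $dg$ to be nonzero on one such vector, is an affine condition on $L$ of codimension $n-k>k$. So arbitrarily small $L$ make $(f,g)$ an embedding. ∎

### 4.2. Meshes

**Lemma 4.3** (Refining meshes). *Let $M\subset\mathbb R^n$ be compact and definable, with $\pi_k|_M$ finite-to-one. After an arbitrarily small rotation of the first $k$ coordinates, there is an open $n$-mesh in which $M$ is a union of strata.*

*Proof.* We construct finite families $\mathcal F_i$ of bounded definable subsets of $\mathbb R^i$, descending from $\mathcal F_n=\{M\}$. Let $Y_i$ be the union of the topological boundaries of the members of $\mathcal F_i$. It is compact and has empty interior.

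For $i>k$ we will have $Y_i\subset\pi_i(M)$, so $Y_i\to\mathbb R^{i-1}$ is finite-to-one. For $i\le k$ we arrange the same by a small rotation of the first $i$ coordinates. This is possible because, for a definable set with empty interior, the directions in which all lines meet it finitely are dense [vdD, Ch. 7, §4]. Such a rotation does not disturb the earlier steps.

Take a cylindrical cell decomposition compatible with $\mathcal F_i$ and $Y_i$. Let $\mathcal F_{i-1}$ consist of the projections of the cells contained in $Y_i$.

We now ascend. Suppose we have an open $(i-1)$-mesh in which each member of $\mathcal F_{i-1}$ is a union of strata. Over each stratum $S$, the set $Y_i$ is a finite disjoint union of graphs of continuous functions. Take these graphs as singular strata, and the bands that they cut out as regular strata. Each member of $\mathcal F_i$ is then a union of strata.

It remains to check constructibility. The strata of an open mesh are cells of a regular cell complex [DD1, Ch. 4], so $S$ is locally connected at each point of $\bar S$. At such a point, the set of limit values of one of our functions is therefore connected. It is also finite, since it lies in a fiber of $Y_i$. Thus the function extends continuously to $\bar S$. Over each stratum in $\bar S$, the extension is one of the graphs, by connectedness. So the closure of each singular stratum is a union of singular strata that projects homeomorphically onto $\bar S$, as required. ∎

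### 4.3. The combinatorialization theorem

*Proof of Theorem 5.* (1) Give a monomial tangle the smooth structure $\sigma(\pi_k|_M)$. A framed homeomorphism $F$ satisfies $\pi_kF=F_k\pi_k$ for a homeomorphism $F_k$ of $\mathbb R^k$. By Theorem 2, $F$ preserves $\sigma$, and for a smooth monomial tangle $\sigma$ is the induced structure. The normalized truss determines the tangle up to framed homeomorphism [DD1, Ch. 5], and so determines the smooth manifold.

(2) The proof of Theorem 3, with the last clause of Proposition 3.5, gives a smoothly monomial map with invariants $(\sigma,r)$ that approximates the first $k$ coordinates of the given map. Apply Lemmas 4.1, 4.2 and 4.3 in turn. None of them changes the smooth structure or the divisor, and the result is a smooth monomial tangle.

For the last claim, recall from [DD1, Ch. 5] that every flat framed stratification is framed homeomorphic to a piecewise linear one, and that piecewise linear stratifications of a cube are flat framed. Replace $M$ by such a piecewise linear model. Triangulate $M$ and a cube in $\mathbb R^k$ so that $\pi_k$ is simplicial.

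Move the interior vertices of the cube slightly into general position. This defines a piecewise linear homeomorphism $H$ of $\mathbb R^k$. The monomial tangle $(H\times\mathrm{id})(M)$ has the same invariants, and each of its $d$-simplices projects injectively to $\mathbb R^d$. Its open simplices and the components of its complement are therefore transversal strata. After a framed affine shear, the stratification near each $d$-simplex is the product of $\mathbb R^d$ with a cone. It is thus a manifold diagram that refines the tangle.

(3) This is Theorem 3, applied to the two projections. ∎

**Remark 4.4** (Concordances are finite data). The proof of Lemma 4.1 is relative. So a smooth concordance between locally definable maps can be made locally definable without changing its ends. Lemmas 4.2 and 4.3, applied to its compact part, then present it by a finite truss, after a small rotation of the target.
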